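# Freely growing torsion-free groups are dense in $Aut^\circ(M)$ for saturated stable $M$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a saturated model of cardinality $\lambda\ge|T|$ of a theory $T$ stable in $\lambda$, and let $Aut^\circ(M)$ be its group of strong automorphisms. We prove that every torsion-free group of cardinality at most $\lambda$ embeds in $Aut^\circ(M)$, and that it embeds densely if it is freely growing. For uncountable $\lambda=\lambda^{<\lambda}$ this determines exactly which groups of cardinality $\lambda$ are $<\lambda$ dense for all stable theories of smaller size. For $\lambda>|T|$, every free product of $2^\lambda$ nontrivial torsion-free groups of cardinality at most $\lambda$ is $<\lambda$ dense as well.

## 1 Introduction

Let $G\le\Gamma\le Aut(M)$ and let $\sigma$ be an infinite cardinal. We call $G$ *$<\sigma$ dense* in $\Gamma$ if each member of $\Gamma$ agrees with some member of $G$ on any prescribed set of fewer than $\sigma$ points. For $\sigma=\aleph_0$ this is ordinary density.

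Macpherson [Ma] found dense free subgroups of $Aut(M)$ for $\aleph_0$-categorical $M$. Melles and Shelah [MS] proved Hodges' conjecture that a saturated model of cardinality $\lambda>|T|$ has a dense free group of automorphisms of rank $2^\lambda$, and they made it $<\lambda$ dense. Their theorem carries to saturated models a theorem of de Bruijn [dB] on $Sym(\lambda)$. It leaves the questions of which other groups occur in $Aut(M)$, and which occur densely.

Much is known for particular structures, such as the pure set [HO] and the random graph [FMS]. For whole classes of theories, the classical source of subgroups is the theorem of Ehrenfeucht and Mostowski [EM]. It shows that the groups acting faithfully on a model of every theory, Rabin's universal groups [Ra], are the left-orderable ones. We show that for stable theories orderability can be replaced by the absence of torsion, and we determine when density can be added.

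Put $E=acl^{eq}(\emptyset)$. An elementary map is *strong* if it fixes $E$ pointwise, and $Aut^\circ(M)$ is the group of strong automorphisms of $M$. Some such restriction is needed, since $Aut(M)$ may have finite quotients which a given group lacks.

**Definition 1.** An element $t\in G$ is *free over* $K\le G$ if the map $K*\mathbb Z\to G$ which fixes $K$ and sends the generator to $t$ is injective. A group of cardinality $\lambda$ is *freely growing* if it is the union of an increasing chain of subgroups $\langle K_i\mid i<\lambda\rangle$ such that some $t_i\in K_{i+1}$ is free over $K_i$, for each $i$.

Let $T$ be stable in $\lambda\ge|T|$ and let $M$ be saturated of cardinality $\lambda$. Our results are these.

1. Every freely growing torsion-free group of cardinality $\lambda$ embeds $<\sigma$ densely in $Aut^\circ(M)$, provided $\lambda^{<\sigma}=\lambda$ (Theorem 14). This includes the countable saturated models of countable $\omega$-stable theories.
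2. The groups acting faithfully on a model of every stable theory are exactly the torsion-free groups. Each one of cardinality at most $\lambda$ lies in a dense simple subgroup of $Aut^\circ(M)$ (Corollary 15).
3. For uncountable $\lambda=\lambda^{<\lambda}$ and $\sigma=\lambda$, both hypotheses on the group in 1 are necessary, already for algebraically closed fields of characteristic $0$ (Theorem 17).
4. In the stable case of the Melles–Shelah theorem, the infinite cyclic free factors can be replaced by arbitrary torsion-free groups of cardinality at most $\lambda$ (Theorem 19).

The proof builds Shelah's stable systems of models equivariantly. The connection between higher amalgamation and extending automorphisms is made in Hrushovski [Hr]. The main step here is Theorem 11. It lets a free element act by any prescribed automorphism while keeping the action extendable to the whole group, and it rests on the relative Stallings–Swan theorem of Dicks and Dunwoody. We do not treat unstable theories or finitely generated dense subgroups.

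Throughout, $T$ is complete and stable and has infinite models. We work in $\mathfrak C^{eq}$, use the forking calculus of [Sh c] freely, and write $A\downarrow_CB$ for independence. A model $M$ is *saturated over* $B\subseteq M$ if $(M,b)_{b\in B}$ is saturated.

**Theorem 2** (Shelah). *If $T$ is stable in $\nu\ge|T|$, then $\nu^{<\kappa(T)}=\nu$, and so $\kappa(T)\le cf\,\nu$. If $\nu^{|T|}=\nu$, then $T$ is stable in $\nu$.*

PROOF. This is part of the stability spectrum theorem, [Sh c] Chapter III. ∎

Local character gives the following consequence when $T$ is stable in $\nu\ge|T|$.

(W) If $J$ is independent over $B$ and $|C|<\nu$, then $(J\setminus J_0)\downarrow_BC$ for some $J_0\subseteq J$ with $|J_0|<\nu$.

**Lemma 3.** *Let $T$ be stable in $\nu\ge|T|$. Let $\langle A_\alpha\mid\alpha<\nu\rangle$ be an increasing chain of algebraically closed sets with union $M$, and let $D\subseteq M$. Suppose that every 1-type over $A_\alpha$ has a realization in $A_{\alpha+1}$ independent from $D$ over $A_\alpha$. Then $M$ is a model, and it realizes every 1-type over $A_0\cup D\cup C$ for $C\subseteq M$, $|C|<\nu$.*

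PROOF. Extend such a type to $q\in S(M)$. By Theorem 2, $q$ does not fork over some $A_\alpha$. For $\beta\ge\alpha$ choose $b_\beta\in A_{\beta+1}$ realizing $q|A_\beta$ with $b_\beta\downarrow_{A_\beta}D$. By stationarity $b_\beta$ realizes $q|A_\beta D$, so the $b_\beta$ are independent over $A_\alpha D$. By (W), one of them is independent from $C$ over $A_\alpha D$, and it realizes $q|A_\alpha DC$. The Tarski–Vaught test now shows that $M$ is a model. ∎

## 2 Stable systems with a group action

**Definition 4.** Let $I$ be a nonempty family of finite sets, closed under subsets. A *system* on $I$ is a family of models $\langle M_s\mid s\in I\rangle$, increasing with $s$, with the following property.

$(*)$ Suppose $a_\ell\in M_{s_\ell}$ $(\ell\le n)$ are finite tuples, $\models\varphi(a_0,\dots,a_n)$, and $w$ is any set. Then there are $a'_\ell\in M_{s_\ell\cap w}$ such that $\models\varphi(a'_0,\dots,a'_n)$ and $a'_\ell=a_\ell$ whenever $s_\ell\subseteq w$.

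We write $M_I=\bigcup_{s\in I}M_s$ and $\partial s=\bigcup_{r\subsetneq s}M_r$. Suppose $I$ is an invariant family of subsets of a $G$-set $X$. A *$G$-system* on $I$ is a system together with an action of $G$ on $M_I$ by elementary permutations such that $gM_s=M_{gs}$. The setwise stabilizer of $s$ is denoted $G_s$.

When $I$ consists of all finite subsets of $X$, we speak of a system *on $X$*. In that case $M_W=\bigcup\{M_s\mid s\subseteq W\text{ finite}\}$ is a model for every $W\subseteq X$. By finite satisfiability, $(*)$ gives
$$\bigcup_jM_{W_j}\ \downarrow_{\bigcup_jM_{W_j\cap W}}\ M_W. \tag{1}$$
In particular the models $M_{\{x\}}$ are independent over $M_\emptyset$.

Property $(*)$ is preserved by unions of chains and, by Łoś's theorem, by ultraproducts. It is also preserved by *pullback*: if $F\mapsto\hat F$ maps the finite subsets of a set $X'$ to subsets of $X$ and preserves binary intersections, then $\langle M_{\hat F}\rangle$ is a system on $X'$. To check this we may take $w$ finite and apply $(*)$ with $\hat w$.

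These are the stable systems of [Sh c] XII §2, where the next lemma is essentially proved. We include a proof from our definition. Recall that a type over $D$ which is finitely satisfiable in $D$ is stationary, because it has a global extension invariant over $D$.

**Lemma 5.**

1. *Let $\langle M_s\rangle$ and $\langle M'_s\rangle$ be systems on $I$, and let $f_s:M_s\to M'_s$ be elementary bijections increasing with $s$. Then $\bigcup_sf_s$ is an elementary map.*
2. *Let $\langle M_r\mid r\in I\rangle$ be a system, and let $s\notin I$ be a finite set whose proper subsets lie in $I$. If $M_s\supseteq\partial s$ is a model and $M_s\downarrow_{\partial s}M_I$, then adding $M_s$ gives a system on $I\cup\{s\}$.*

PROOF. 1. We may assume $I$ finite, and we use induction on $|I|$. Let $s\ne\emptyset$ be maximal in $I$ and put $B=M_{I\setminus\{s\}}$. By $(*)$ with $w=s$, the type $tp(B/M_s)$ is finitely satisfiable in $\partial s$. It is therefore the unique nonforking extension of $tp(B/\partial s)$. The same holds in the second system. The elementary maps $f_s$ and $\bigcup_{r\ne s}f_r$ agree on $\partial s$, so their union is elementary.

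2. Fix $w$. Choose witnesses for all instances of $(*)$ in the old system, and take a suitable ultrafilter $\mathcal U$ on the directed set of these instances. We obtain an elementary map $e$ from $M_I$ into an ultrapower such that $e(M_r)\subseteq M_{r\cap w}^{\mathcal U}$ for $r\in I$, and $e$ is the diagonal map on $M_r$ for $r\subseteq w$. Suppose $\models\varphi(a,b)$ with $a\in M_s$ and $b\in M_I$.

First let $s\subseteq w$, and put $C=\bigcup\{M_r\mid r\in I,\ r\subseteq w\}\supseteq\partial s$. Then $e(b)\equiv_Cb$, and $tp(e(b)/CM_s)$ is finitely satisfiable in $C$. Since $b\downarrow_CM_s$, stationarity gives $e(b)\equiv_{CM_s}b$. Hence $\models\varphi(a,e(b))$.

Now let $s\not\subseteq w$. The formula $\varphi(x,b)$ does not fork over $\partial s$, so $\varphi(x,e(b))$ does not fork over $e(\partial s)$. It is therefore satisfied in the model $M_{s\cap w}^{\mathcal U}$, which contains $e(\partial s)$.

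In both cases Łoś's theorem gives the required tuples. ∎

**Lemma 6.** *Let a $G$-system on $I$ be given. Let $S$ be an invariant family of finite subsets of $X$ which are not in $I$ but whose proper subsets are. For one $s$ in each orbit of $S$, let $P_s\supseteq\partial s$ be a model with an action of $G_s$ extending its action on $\partial s$. Then the $G$-system extends to $I\cup S$ so that, for these $s$, the model $M_s$ is $G_s$-equivariantly isomorphic to $P_s$ over $\partial s$.*

PROOF. Write each $r\in S$ as $g_rs$, where $s$ is the chosen representative and $g_s=1$. Along a well ordering of $S$, extend $g_r|\partial s$ to an elementary map $e_r$ on $P_s$. Choose it so that the image $M_r$ is independent over $\partial r$ from $M_I$ together with all earlier images. By Lemma 5(2) we get a system.

Let $h\in G$ map $M_r$ to $M_{hr}$ by
$$e_{hr}\circ(g_{hr}^{-1}hg_r)\circ e_r^{-1}.$$
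These maps compose correctly and extend $h|\partial r$. By Lemma 5(1) they define an action by elementary permutations. ∎

From now until the end of §4, $G$ is torsion-free. If a finite set $s$ contains a point with trivial stabilizer, then $G_s$ is finite and hence trivial. For such $s$, any model containing $\partial s$ can serve as $P_s$. Induction on $|s|$ therefore gives:

(F) If every finite subset of $X$ outside $I$ contains a point with trivial stabilizer, then every $G$-system on $I$ extends to one on $X$. Each new $M_s$ can be chosen to realize all 1-types over $\partial s$.

**Lemma 7.** *Every $G$-system $\langle M_F\rangle$ on $X$ has an extension to a $G$-system $\langle M'_F\rangle$ on $X$, with $M'_\emptyset=M_\emptyset$ and $M_F\subseteq M'_F$, such that for all $F\ne\emptyset$:*

1. *$M_F\downarrow_{\partial F}\partial'F$, where $\partial'$ refers to the new system;*
2. *every 1-type over $M_F$ has a realization $b\in M'_F$ such that $b\downarrow_{M_F}\partial'F$ and $\langle gb\mid g\in G_F\rangle$ is independent over $M_F$.*

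*If $\mu=\mu^{|T|}\ge|G|+|X|+|M_X|$, we can have $|M'_X|\le\mu$.*

PROOF. Let $Y$ be the disjoint union of $X$ and the set of pairs $(h,F)$ with $h\in G$ and $F\subseteq X$ finite and nonempty. Put $g(h,F)=(gh,gF)$. Extend the system to $Y$ by (F), using models of cardinality at most $\mu$ if $\mu$ is given. Let
$$\hat F=F\cup\{(h,F')\mid F'\subseteq F\},\qquad M'_F=M_{\hat F}.$$
This is an equivariant pullback, hence a $G$-system. Item 1 follows from (1) with $W=X$.

For item 2, let $y=(1,F)$ and realize the type by some $b\in M_{F\cup\{y\}}$. By (1), $b\downarrow_{M_F}M_{Y\setminus\{y\}}$. The last model contains $\partial'F$ and all $gb$ with $g\in G_F\setminus\{1\}$. ∎

Call a system *$\mu$-full* if, for each $F\ne\emptyset$, the model $M_F$ has cardinality $\mu$ and is saturated over $\partial F$.

**Lemma 8.** *If $\mu=\mu^{|T|}\ge|G|+|X|+|M_X|$, then a $G$-system on $X$ extends to a $\mu$-full $G$-system on $X$ with the same $M_\emptyset$.*

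PROOF. Iterate Lemma 7 to get a continuous chain of $G$-systems $\langle M^\alpha_F\rangle$, $\alpha<\mu$, with union $\langle M^*_F\rangle$. Fix $F\ne\emptyset$. By item 1, transitivity and finite character,
$$M^\alpha_F\downarrow_{\partial^\alpha F}\partial^*F\qquad\text{for all }\alpha.$$
Let $b\in M_F^{\alpha+1}$ be given by item 2. It is independent from $\partial^{\alpha+1}F$ over $M^\alpha_F$. By the displayed relation for $\alpha+1$, it is independent from $\partial^*F$ over $M^\alpha_F\cup\partial^{\alpha+1}F$. Hence $b\downarrow_{M^\alpha_F}\partial^*F$. Apply Lemma 3 with $D=\partial^*F$. ∎

## 3 Adding a free generator

Fix $K\le G$ and $t\in G$ free over $K$. Put $H=\langle K,t\rangle$ and let $\pi:G/K\to G/H$ be the projection. A *section over* a finite set $F\subseteq G/H$ is a subset of $G/K$ which $\pi$ maps bijectively onto $F$. In a system on a coset space, $M_o$ denotes the model indexed by the singleton of the trivial coset.

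The stabilizers of finite subsets of $G/H$ need not be trivial or free. We show that they are built freely from stabilizers of sections.

**Theorem 9** (Dicks and Dunwoody). *Let $\Gamma$ be a group, $L$ a $\mathbb Q\Gamma$-module and $P\le L$ a projective $\mathbb Q\Gamma$-submodule. Any $\Gamma$-invariant coset $v+P$ is the vertex set of a $\Gamma$-tree with finite edge stabilizers.*

PROOF. [DD] Corollary 5.6 and Example 5.3. ∎

**Lemma 10.** *Let $F\subseteq G/H$ be finite and nonempty, let $\Gamma=G_F$, and let $V$ be the set of sections over $F$. There are a set $V_0$ of representatives for the $\Gamma$-orbits of $V$ and a free subgroup $\Phi$ such that $\Gamma$ is the free product of $\Phi$ and the groups $G_u$, $u\in V_0$.*

PROOF. For each $g\in G$ draw an edge from $gK$ to $gtK$. Since $H=K*\langle t\rangle$, each fibre $V_x=\pi^{-1}(x)$ becomes a copy of the Bass–Serre tree of this splitting. The group $G$ acts freely on the edges.

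For a set $U$, let $\omega(U)$ be the kernel of the augmentation $\mathbb Q[U]\to\mathbb Q$. Let $\Gamma_0$ be the pointwise stabilizer of $F$. For $x\in F$, the boundary map identifies $\omega(V_x)$ with the vector space on the edges of the tree $V_x$. So $\omega(V_x)$ is a free $\mathbb Q\Gamma_0$-module.

As a $\Gamma_0$-set, $V=\prod_{x\in F}V_x$. For any nonempty $\Gamma_0$-set $U$ there is an exact sequence
$$0\to\omega(V_x)\otimes\mathbb Q[U]\to\omega(V_x\times U)\to\omega(U)\to0,$$
and its first term is free. By induction on the number of factors, $\omega(V)$ is free over $\mathbb Q\Gamma_0$. Since $\Gamma_0$ has finite index, averaging shows that $\omega(V)$ is projective over $\mathbb Q\Gamma$.

By Theorem 9, the elements of $\mathbb Q[V]$ of augmentation $1$ are the vertices of a $\Gamma$-tree with finite edge stabilizers. These stabilizers are trivial because $G$ is torsion-free.

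A vertex outside $V$ has at least two sections in its support. A finite index subgroup of its stabilizer fixes both sections pointwise. That subgroup fixes two vertices of some tree $V_x$, hence an edge of $V_x$, and so it is trivial. Thus the stabilizer of the vertex is finite, and again trivial.

By Bass–Serre theory ([Se] I §5), a group acting on a tree with trivial edge stabilizers is the free product of a free group and the stabilizers of suitable representatives of the vertex orbits. The stabilizer of $u\in V$ in $\Gamma$ is $G_u$, so the lemma follows. ∎

**Theorem 11.** *Let $\langle\tilde M_u\rangle$ be a $\mu$-full $G$-system on $G/K$. Let $f$ be any automorphism of $\tilde M_o$ which agrees with $t$ on $\tilde M_\emptyset$. Then there is a $G$-system $\langle M_F\rangle$ on $G/H$ such that:*

1. *$M_\emptyset=\tilde M_\emptyset$, with the same action of $G$;*
2. *$M_o=\tilde M_o$, with $K$ acting as before and $t$ acting as $f$.*

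PROOF. By induction on $n$ we define the $G$-system on the subsets of $G/H$ of size at most $n$. At the same time we define, for all sections $u$ of size at most $n$, elementary bijections $\theta_u:\tilde M_u\to M_{\pi u}$ such that

- (a) $\theta_v\subseteq\theta_u$ for $v\subseteq u$;
- (b) $g\circ\theta_u=\theta_{gu}\circ g$ for $g\in G$.

Let $\theta_\emptyset=id$. For $n=1$, the action of $K$ and the map $f$ define an action of $H=K*\langle t\rangle$ on $\tilde M_o$ which extends the action of $H$ on $\tilde M_\emptyset$. Apply Lemma 6. After moving the resulting system by an automorphism over $M_\emptyset$, item 2 holds. Put $\theta_{\{K\}}=id$ and define the other maps by (b).

Let $n\ge2$ and let $F$ represent an orbit of $n$-element sets. For a section $u$ over $F$, Lemma 5(1) shows that
$$\theta_u^-=\bigcup_{v\subsetneq u}\theta_v$$
is an elementary bijection from $\partial u$ onto $\partial F$. Let $P_F$ be a model of cardinality $\mu$ saturated over $\partial F$, and take $V_0$ and $\Phi$ from Lemma 10.

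For $u\in V_0$, the uniqueness of saturated models extends $\theta_u^-$ to an isomorphism $\theta_u:\tilde M_u\to P_F$. Transport the action of $G_u$ along $\theta_u$. By (b), the transported action extends the action of $G_u$ on $\partial F$. Let each free generator of $\Phi$ act on $P_F$ by any automorphism extending its action on $\partial F$. By Lemma 10, these choices define an action of $G_F$ on $P_F$ extending its action on $\partial F$.

Now apply Lemma 6 and identify $M_F$ with $P_F$. Every section of size $n$ has the form $gu$, where $F$ and $u\in V_0$ are unique and $g$ is unique modulo $G_u$. So $\theta_{gu}=g\theta_ug^{-1}$ is well defined. It satisfies (b) by definition, and (a) by the induction hypothesis. ∎

## 4 $|G|=\lambda$

In this section $T$ is stable in $\lambda\ge|T|$ and $|G|=\lambda$. Fix an action of $G$ on a model $N$, for instance the trivial action. Let $\rho$ be the induced action on $E$.

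**Definition 12.** For $K\le G$, a *$K$-set* is an algebraically closed set $A$ with $|A|\le\lambda$, together with an action of $K$ by elementary permutations. It is *inducible* if there is a $G$-system on $G/K$, called a *witness*, such that

1. $G$ acts on $E$ by $\rho$;
2. $A\subseteq M_o$, and the action of $K$ on $M_o$ extends its action on $A$;
3. $A\downarrow_EM_\emptyset$.

A $K'$-set *extends* a $K$-set if $K\le K'$ and the inclusion of sets is $K$-equivariant. The witnesses are not required to extend each other.

**Lemma 13.**

1. *An inducible $K$-set $A$ extends to an inducible $K$-set which is a model of cardinality $\lambda$, is saturated over $A$, and carries a faithful action of $K$.*
2. *Let $A$ be an inducible $K$-set, let $t$ be free over $K$ with $\rho(t)=id$, and let $f$ be a strong elementary permutation of $A$. Then $A$, with $t$ acting as $f$, is an inducible $\langle K,t\rangle$-set.*
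3. *If $K\le K'\le G$, then an inducible $K$-set extends to an inducible $K'$-set.*
4. *Let $\delta<\lambda$ be a limit ordinal, and let $A_i$ $(i<\delta)$ be inducible $K_i$-sets, each extending the earlier ones. Then $A=\bigcup A_i$ is an inducible $K$-set for $K=\bigcup K_i$.*

PROOF. 1. Take a witness and a 1-type $p$ over $A$. Apply Lemma 7(2) to the nonforking extension of $p$ to $M_o$, obtaining $b$. The elements $kb$ $(k\in K)$ are independent over $M_o$. Each is independent from $M_o$ over $kA=A$. So $Kb\downarrow_AM_o$, and therefore
$$acl(A\cup Kb)\downarrow_EM_\emptyset.$$
Thus the enlarged system witnesses that $acl(A\cup Kb)$ is inducible. If $p$ is nonalgebraic, the $kb$ are distinct and $K$ acts faithfully.

Here the witnesses increase and $M_\emptyset$ is unchanged, so we can iterate and take unions at limits. In $\lambda$ steps we realize all 1-types over $A$. Repeat this $\lambda$ times and apply Lemma 3.

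2. By Lemma 8 there is a $\mu$-full witness with $\mu>\lambda$. We have $A\downarrow_EM_\emptyset$, and both $f$ and $t|M_\emptyset$ fix $E$. By stationarity, $f\cup(t|M_\emptyset)$ is elementary. Since $M_o$ is saturated over $M_\emptyset\cup A$, this map extends to an automorphism of $M_o$. Theorem 11 gives the new witness.

3. Pull a witness back along the map which sends a finite subset of $G/K'$ to its preimage in $G/K$. The new $M_o$ contains $A'=acl(\bigcup_{k\in K'}kA)$. By (1), the sets $kA$, one for each $kK\in K'/K$, are independent over $M_\emptyset$. Each is independent from $M_\emptyset$ over $E$. Hence $A'\downarrow_EM_\emptyset$.

4. Let $\langle M^i_s\rangle$ be a witness for $A_i$, with union $M^i$. Let $\mathcal U$ be an ultrafilter on $\delta$ containing all final segments. The group $G$ acts coordinatewise on $\prod_iM^i/\mathcal U$.

Choose a representative $r_x$ of each $x\in G/K$, with $r_K=1$. For finite $F\subseteq G/K$ put
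$$F_i=\{r_xK_i\mid x\in F\},\qquad M_F=\prod_iM^i_{F_i}/\mathcal U.$$
Each map $F\mapsto F_i$ preserves intersections, so $\langle M_F\rangle$ is a system. For fixed $g$ and $F$, the finitely many elements $r_{gx}^{-1}gr_x$ $(x\in F)$ of $K$ lie in $K_i$ for all large $i$. For those $i$ we have $gF_i=(gF)_i$. Hence $gM_F=M_{gF}$.

The diagonal map embeds $A$ elementarily and $K$-equivariantly into $M_o$, and $G$ acts on $E$ by $\rho$. For a finite tuple $a\in A$ and all large $i$, the type $tp(a/M^i_\emptyset)$ is given by the defining scheme of $tp(a/E)$. By Łoś's theorem so is $tp(a/M_\emptyset)$. Thus $A\downarrow_EM_\emptyset$. Embedding the ultraproduct in $\mathfrak C^{eq}$ over $A$ gives a witness. ∎

**Theorem 14.** *Let $T$ be stable in $\lambda\ge|T|$, let $M$ be saturated of cardinality $\lambda$, and let $\lambda^{<\sigma}=\lambda$. Every freely growing torsion-free group $G$ of cardinality $\lambda$ is isomorphic to a $<\sigma$ dense subgroup of $Aut^\circ(M)$.*

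*More generally, suppose $G$ acts on a model $N$ so that the elements $t_i$ of Definition 1 are strong. Then $G$ embeds in $Aut(M)$ so that it induces the same action on $E$ and $G\cap Aut^\circ(M)$ is $<\sigma$ dense in $Aut^\circ(M)$.*

PROOF. The first assertion is the second for a trivial action. Shrinking some of the $K_i$, we may assume that $K_0=1$ and that the chain is continuous. Fix a surjection $i\mapsto(j(i),\xi(i))$ from $\lambda$ onto $\lambda\times\lambda$ with $j(i)\le i$.

We construct inducible $K_i$-sets $A_i$ for $i<\lambda$. Once $A_j$ is defined, consider the partial maps of $A_j$ of size less than $\sigma$ which extend to strong automorphisms of $\mathfrak C^{eq}$. There are at most $\lambda^{<\sigma}=\lambda$ of them, and we list them as $\langle p_{j,\xi}\mid\xi<\lambda\rangle$. We require:

1. $A_0=E$, and the $A_i$ form a continuous chain of extensions;
2. $A_{i+1}$ realizes every 1-type over $A_i$;
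3. $K_i$ acts faithfully on $A_{i+1}$;
4. the action of $t_i$ on $A_{i+1}$ extends $p_{j(i),\xi(i)}$.

By (F) there is a $G$-system on $G$ with $M_\emptyset=N$, and it is a witness for $A_0$. Lemma 13(4) handles limit stages.

Given $A_i$, let $A'$ be the model supplied by Lemma 13(1). It is saturated over $E$, so $p_{j(i),\xi(i)}$ extends to a strong automorphism $f$ of $A'$. Let $t_i$ act as $f$. By Lemma 13(2), $A'$ is an inducible $\langle K_i,t_i\rangle$-set. By Lemma 13(3) it extends to an inducible $K_{i+1}$-set $A_{i+1}$. This completes the construction.

The group $G$ acts faithfully on $\bigcup_iA_i$. By Lemma 3 this union is a model of cardinality $\lambda$ saturated over $E$. It is isomorphic to $M$, so $M$ too is saturated over $E$, and we may identify the two over $E$.

Finally, $\lambda^{<\sigma}=\lambda$ implies $cf\,\lambda\ge\sigma$. So the restriction of a strong automorphism of $M$ to fewer than $\sigma$ points is a partial map of some $A_j$. By item 4 it is extended by one of the $t_i$. ∎

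**Corollary 15.**

1. *With $M$ and $\sigma$ as above, every torsion-free group of cardinality at most $\lambda$ embeds in a $<\sigma$ dense subgroup of $Aut^\circ(M)$ in which all nontrivial elements are conjugate.*
2. *A group acts faithfully on some model of every stable theory with infinite models if and only if it is torsion-free.*

PROOF. By [HNN], an infinite torsion-free group embeds in a torsion-free group of the same cardinality in which all nontrivial elements are conjugate. Let $K_0$ be the given group, let $K_{i+1}$ be such an extension of $K_i*\mathbb Z$, and take unions at limits. The group $\bigcup_{i<\lambda}K_i$ is freely growing, so Theorem 14 gives item 1.

Item 1, with $\lambda$ large, gives one direction of item 2. For the other, the Artin–Schreier theorem says that an algebraically closed field of positive characteristic has no nontrivial automorphism of finite order. ∎

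## 5 $|G|=\lambda=\lambda^{<\lambda}$

Let $\Omega$ be the algebraically closed field of characteristic $0$ and uncountable cardinality $\lambda$. Then $Aut^\circ(\Omega)=Aut(\Omega/\bar{\mathbb Q})$. The following is a form of the known fact that this group has no nontrivial bounded element; compare Lascar [La].

**Lemma 16.** *Let $g\ne id$ be an automorphism of $\Omega$, and let $B\subseteq\Omega$ with $|B|<\lambda$. There is $a\in\Omega$ such that $a$ and $ga$ are algebraically independent over $B$.*

PROOF. Enlarge $B$ to an algebraically closed subfield with $gB=B$. If the lemma fails, then $gx\in acl(Bx)$ for all $x\notin B$. Let $c_x$ be the value at $gx$ of the $B$-derivation $d/dx$ of $acl(Bx)$.

Let $x,y$ be algebraically independent over $B$. The $B$-derivation of $acl(Bxy)$ with $x\mapsto1$ and $y\mapsto-1$ vanishes on $acl(B,x+y)$, which contains $gx+gy$. So $c_x=c_y$, and this element lies in $acl(Bx)\cap acl(By)=B$.

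Thus $c_x$ is a constant $c\in B$, and $gx-cx\in B$ for all $x\notin B$. Also $c\ne0$, since $gx\notin B$. Comparing coefficients in $g(xy)=gx\cdot gy$ gives $c=1$ and $gx=x$. So $g$ fixes $\Omega\setminus B$ pointwise and is the identity, a contradiction. ∎

**Theorem 17.** *Let $\lambda=\lambda^{<\lambda}$ be uncountable and let $G$ be a group of cardinality $\lambda$. The following are equivalent.*

1. *For every stable $T$ with $|T|<\lambda$, the group $G$ embeds $<\lambda$ densely in $Aut^\circ(M)$, where $M$ is the saturated model of cardinality $\lambda$.*
2. *$G$ embeds $<\lambda$ densely in $Aut(\Omega/\bar{\mathbb Q})$.*
3. *$G$ is torsion-free, and for every subgroup $K$ with $|K|<\lambda$ some element of $G$ is free over $K$.*
4. *$G$ is torsion-free and freely growing.*

PROOF. Assume 3. Enumerate $G$, and form $K_{i+1}$ by adding to $K_i$ the $i$th element and an element free over $K_i$. Taking unions at limits gives 4. Since $\lambda^{|T|}=\lambda$ for $|T|<\lambda$, Theorem 14 shows that 4 implies 1. Clearly 1 implies 2.

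Assume 2. By Artin–Schreier, a nontrivial automorphism of $\Omega$ of finite order moves $\sqrt{-1}$, so $G$ is torsion-free. Let $K\le G$ with $|K|<\lambda$. We use the familiar device of giving each word its own path of new points.

Write each element of $K*\langle z\rangle$ outside $K$ as
$$w=k_nz^{\epsilon_n}\cdots k_1z^{\epsilon_1}k_0,\qquad n\ge1,\quad\epsilon_j=\pm1,$$
where $\epsilon_j=\epsilon_{j+1}$ whenever $0<j<n$ and $k_j=1$. There are fewer than $\lambda$ such words. Using Lemma 16, choose successively elements $a^w_j$ and $b^w_j=k_ja^w_j$ for all $w$ and $j\le n$. We choose them so that the whole family is algebraically independent, apart from the equalities $a^w_j=b^w_j$ when $k_j=1$.

The conditions $z^{\epsilon_j}(b^w_{j-1})=a^w_j$ define a partial injection of this independent set, because the words are reduced. It extends to an automorphism of $\Omega$ over $\bar{\mathbb Q}$, and by density to some $t\in G$. Then $w(t)$ sends $a^w_0$ to $b^w_n\ne a^w_0$. So $t$ is free over $K$, which proves 3. ∎

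## 6 $|G|=2^\lambda$

Here $\lambda>|T|$ and $T$ is stable in $\lambda$. As in [MS], the latter is automatic for a stable theory with a saturated model of cardinality $\lambda>|T|$. Let $G_i$ $(i<2^\lambda)$ be nontrivial torsion-free groups of cardinality at most $\lambda$, and let $G$ be their free product. The next lemma is a variant of de Bruijn's construction [dB].

**Lemma 18.** *$G$ acts faithfully on a set $Y$ of cardinality $\lambda$ so that every $G_i$ acts freely.*

PROOF. Index the factors by the subsets $i$ of $\lambda$, and let each act freely on $\lambda$. Consider the pairs $(s,\beta)$, where $s\subseteq\lambda$ is finite and $\beta$ assigns a finitely supported permutation $\beta_r$ of $\lambda$ to each $r\subseteq s$. Let $Y$ consist of one copy of $\lambda$ for each such pair. On that copy let $g\in G_i$ act as $\beta_{i\cap s}\,g\,\beta_{i\cap s}^{-1}$.

Let $g_n\cdots g_1$ be a reduced word, with $g_k\in G_{i_k}$. Choose $s$ on which distinct $i_k$ have distinct traces. Choose points $a_k$ so that $a_1,g_1a_1,\dots,a_n,g_na_n$ are distinct. Since $i_k\ne i_{k+1}$, we can choose $\beta$ with
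$$\beta_{i_k\cap s}(a_k)=k-1,\qquad\beta_{i_k\cap s}(g_ka_k)=k.$$
On this copy the word sends $0$ to $n$. ∎

**Theorem 19.** *Let $M$ be saturated of cardinality $\lambda$. Then $G$ embeds $<\lambda$ densely in $Aut^\circ(M)$. If $2^\lambda$ of the factors are infinite cyclic, then $G$ also embeds $<\lambda$ densely in $Aut(M)$.*

PROOF. Following [MS] §4, we keep the action faithful by means of $\lambda$ independent blocks, few of which are disturbed by any one factor.

Let $Q$ be the set of conjugates of a nonalgebraic 1-type over $E$. Put $X=Q\times Y\times\lambda$, with $G$ acting on the middle coordinate. Let $J=\{c_x\mid x\in X\}$ be independent over $E$, with $c_{(q,y,\zeta)}$ realizing $q$. By Lemma 3 we may assume that $M$ contains $J$ and is saturated over $E\cup J$.

We first show that each $G_i$ acts on $M$ by strong automorphisms so that

- (a) $gc_x=c_{gx}$ for all $x\in X$;
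- (b) for $g\ne1$, every type over $E$ in fewer than $\lambda$ variables has a realization $a$ in $M$ with $a\downarrow_Ega$.

The action of $G_i$ on $X$ is free. So Lemma 6 gives a $G_i$-system $\langle N_s\rangle$ on $X$, consisting of models of cardinality $\lambda$, in which $G_i$ acts trivially on $N_\emptyset$ and each $N_{\{x\}}$ is saturated over $N_\emptyset$. Choose equivariantly $c'_x\in N_{\{x\}}$ realizing the nonforking extension of $tp(c_x/E)$ to $N_\emptyset$. By (1), the $c'_x$ are independent over $E$. Likewise any tuple $a$ in $N_{\{x\}}$ with $a\downarrow_EN_\emptyset$ satisfies $a\downarrow_Ega$ for $g\ne1$.

Add function symbols for the elements of $G_i$. Starting from $N_X$, form an elementary chain of length $\lambda$ of structures of cardinality $\lambda$, each realizing all 1-types of the original language over its predecessor. By Lemma 3 the reduct of the union is saturated over $N_X$. It is therefore isomorphic to $M$ over $E$ by a map sending $c'_x$ to $c_x$. This gives (a) and (b).

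There are at most $2^\lambda$ pairs $(a,b)$ of tuples in $M$ of length less than $\lambda$ with $a\equiv_Eb$. Assign to each pair two indices $i,j$, using no index twice. Choose $d$ in $M$ with $d\equiv_Ea$ and $d\downarrow_Eab$, and choose $g\in G_i\setminus\{1\}$. By (b) and stationarity there is $a_0$ with
$$(a_0,ga_0)\equiv_E(a,d).$$
By (W), these two pairs have the same type over $E\cup(J\setminus J_i)$ for some $J_i$ of size less than $\lambda$. So some automorphism of $M$ fixing $E\cup(J\setminus J_i)$ pointwise sends the first pair to the second.

Conjugate the action of $G_i$ by this automorphism. Now $ga=d$, and (a) still holds on every block $Q\times Y\times\{\zeta\}$ whose elements $c_x$ avoid $J_i$. In the same way make an element of $G_j$ send $d$ to $b$.

The resulting action of $G$ has $<\lambda$ dense image in $Aut^\circ(M)$. A reduced word involves only finitely many factors, so there is a block on which all of them satisfy (a). By Lemma 18 the word acts nontrivially there. Hence the action is faithful.

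For the last assertion, first set aside an infinite cyclic factor $\langle z_\gamma\rangle$ for each of the at most $2^{|T|}$ elementary permutations $\gamma$ of $E$, leaving $2^\lambda$ factors for the construction above. By stationarity, $\gamma$ together with
$$c_{(q,y,\zeta)}\mapsto c_{(\gamma q,\,z_\gamma y,\,\zeta)}$$
is an elementary permutation of $E\cup J$. Let $z_\gamma$ act by an extension of it to $M$. The middle coordinate still detects every reduced word. The image of $G$ now meets every coset of $Aut^\circ(M)$ and contains a $<\lambda$ dense subgroup of $Aut^\circ(M)$. So it is $<\lambda$ dense in $Aut(M)$. ∎
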